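\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\ratl}{\dashrightarrow}
\newcommand{\tensor}{\otimes}
\newcommand{\wt}[1]{{\widetilde{#1}}}
\newcommand{\ol}[1]{{\overline{#1}}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}

\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{\textbf{.}}{.5em}{\thmnote{#3}}

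\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
{\theoremstyle{citing}
\newtheorem*{custom}{}}
\numberwithin{equation}{section}

\title[Rational sextics]{Rational sextics on cubic fourfolds~--- \\ On a question of de Jong and Starr}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that on every smooth cubic fourfold the $19$-dimensional space of rational curves of degree six has Kodaira dimension $18$, and that the base of its Iitaka fibration is birational to a projective symplectic variety. This variety compactifies the Hilbert scheme of elliptic normal sextics on the cubic. Thus rational sextics give rise to a symplectic variety, as conics, twisted cubics and rational quartics do, but the Iitaka fibration takes the place of the rationally connected one.
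\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec intro}

For $d\leq 4$ the space $M_d(Y)$ of rational curves of degree $d$ on a general cubic fourfold $Y\subset \P^5$ is, up to birational equivalence, a fibration with rationally connected fibers over a symplectic manifold. Lines and conics lead to the fourfold of \cite{BD}, twisted cubics to the eightfold of \cite{LLSvS}, and rational quartics to a tenfold of O'Grady's type \cite{LPZ}; see \cite{P} for a survey. In \cite{L} the construction for twisted cubics was extended to cubics with simple singularities, where it produces singular symplectic varieties in the sense of Beauville \cite{B}.

The symplectic forms all come from a holomorphic $2$-form which de Jong and Starr \cite{dJS} constructed in every degree. For general $Y$ they showed that it is generically nondegenerate if $d\geq 5$ is odd and has a one-dimensional kernel if $d\geq 6$ is even; see also \cite{Be}. They asked for the Kodaira dimension of $M_d(Y)$, and in particular whether $M_d(Y)$ is uniruled for even $d\geq 6$. We answer these questions for $d=6$ and every smooth cubic. A symplectic variety appears once more.

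\begin{custom}[Theorem \ref{theorem symplectic}]
Let $Y$ be a smooth cubic fourfold. The Hilbert scheme of elliptic normal sextics on $Y$ is smooth and irreducible of dimension $18$. It is a dense open subset of a projective symplectic variety $Z_6(Y)$ with $\Q$-factorial terminal singularities.
\end{custom}

Its relation to rational curves is of a different kind than in lower degrees.

\begin{custom}[Theorem \ref{theorem main}]
Let $Y$ be a smooth cubic fourfold. There is a dominant rational map
\[
a: M_6(Y) \ratl Z_6(Y)
\]
whose fiber over a general elliptic sextic $E$ is birational to $\Pic^2(E)$. It is the Iitaka fibration of $M_6(Y)$. In particular, $M_6(Y)$ has Kodaira dimension $18$.
\end{custom}

\begin{custom}[Corollary \ref{corollary uniruled}]
Let $Y$ be a smooth cubic fourfold. Then $M_6(Y)$ is neither uniruled nor of general type. Through a very general point of $M_6(Y)$ there is exactly one curve of geometric genus at most one. It has genus one and is a leaf of the kernel of the de Jong--Starr form.
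\end{custom}

The map $a$ is residuation in a quartic scroll. The idea of using it to fiber $M_6(Y)$ in curves of genus one, and so to rule out uniruledness for general $Y$, is due to de Jong and Starr and is outlined at the end of \cite{dJS}. Similar residuations on cubic threefolds are used in \cite{HRS}. Our contribution is the symplectic compactification, the Kodaira dimension, and the removal of all genericity assumptions on $Y$. The use of the minimal model program to produce symplectic models follows \cite{KLSV} and \cite{S}.

We settle the question of de Jong and Starr in degree six only and prove nothing about $d\geq 7$. We also do not determine the singular locus or the deformation type of $Z_6(Y)$.

\subsection*{Structure of the article}
Both theorems depend on the divisors at the boundary of the space of elliptic sextics. We do not classify these divisors, and we do not resolve the Hilbert scheme explicitly. Instead we observe that only those divisors matter on which the $2$-form keeps rank $16$, and that very few degenerate curves can move in a family of such high rank. Section~\ref{sec form} recalls the $2$-form and bounds its rank in terms of the linear span of the curves. In section~\ref{sec sextics} we show that the form is nondegenerate at every integral sextic of arithmetic genus one spanning $\P^5$, and we identify $M_6(Y)$ birationally with a relative Picard scheme. The families of rank at least $16$ are described in section~\ref{sec singular}. From this we deduce in section~\ref{sec compactification} that the canonical class of the space of elliptic sextics has numerical dimension zero, which gives $Z_6(Y)$. In section~\ref{sec iitaka} we multiply a power of the symplectic volume form by the modular discriminant. The resulting pluricanonical form vanishes over the whole boundary, and the boundary is big.

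\subsection{Notations}
We work over $\C$. Throughout, $Y\subset \P^5$ is a smooth cubic fourfold and $V=H^0(\P^5,\sO(1))$. We write $M_d(Y)$ for the closure in $\Hilb(Y)$ of the set of smooth rational curves of degree $d$. We use the following theorem of Coskun and Starr \cite{CS}: the Kontsevich space $\ol M_{0,0}(Y,d)$ is irreducible of dimension $3d+1$, and it is birational to $M_d(Y)$.

The linear span of a subscheme $C\subset \P^5$ is denoted by $\spn C$. A \emph{normal sextic} is an integral curve of degree six and arithmetic genus one which spans $\P^5$. It is either smooth, in which case we call it an \emph{elliptic normal sextic}, or it has a single node or cusp. A rational curve on $Y$ with normalization $\nu:\P^1\to Y$ is \emph{very free} if $\nu^*T_Y$ is ample. A \emph{symplectic variety} is a normal variety whose smooth locus carries a symplectic form that is holomorphic on a resolution \cite{B}.

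\section{The \texorpdfstring{$2$}{2}-form and its rank}\label{sec form}

Let $\omega\in H^1(Y,T_Y(-3))=H^{3,1}(Y)$ be the class of the extension
\[
0\to T_Y\to T_{\P^5}\vert_Y\to \sO_Y(3)\to 0.
\]
By a \emph{family of cycles} we mean a smooth irreducible quasi-projective variety $T$ together with an effective cycle $\sC$ of codimension three on $T\times Y$ whose components dominate $T$. If $\ol T$ is a smooth projective compactification, the closure of $\sC$ induces a map $H^{3,1}(Y)\to H^{2,0}(\ol T)$. We denote the image of $\omega$ by $\sigma_\sC$. This is Mumford's construction \cite{M}, see \cite[Chapter 10]{V}, and for rational curves it gives the form of \cite{dJS}.

We use the following standard properties. The form $\sigma_\sC$ is holomorphic on every smooth variety birational to $T$, and it is additive in $\sC$. Cycles which do not dominate $\ol T$ induce the zero map. The construction commutes with dominant base change. If $\sC$ is the fundamental cycle of a flat family of subschemes, it commutes with arbitrary base change between smooth varieties.

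The \emph{rank} $\rho(\sC)$ is the rank of $\sigma_\sC$ at a general point of $T$. The \emph{number of moduli} of $\sC$ is the dimension of the image of $T$ in the Chow variety. Both are unchanged by dominant base change. We may and will therefore assume that each irreducible component of the general member moves in a family of its own over $T$. The rank is even, it is at most the number of moduli, and
\[
\rho(\sC+\sC')\leq \rho(\sC)+\rho(\sC').
\]

\begin{lemma}\label{lemma vanishing}
We have $\sigma_\sC=0$ in each of the following cases.
\begin{enumerate}
\item\label{item sweep} The general member is irreducible, and the members sweep out a variety $X\subset Y$ which has dimension at most two or is a threefold whose resolution $\wt X$ has $h^{2,0}(\wt X)=0$.
\item\label{item cut} The general member is the proper intersection $Y\cdot S_t$ for a family of surfaces $S_t\subset\P^5$.
\end{enumerate}
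\end{lemma}
\begin{proof}
In the first case the map $H^{3,1}(Y)\to H^{2,0}(\ol T)$ factors through $H^{3,1}(\wt X)$. This group vanishes, for a threefold by Serre duality. In the second case it factors through the Gysin map to $H^{4,2}(\P^5)=0$.
\end{proof}

\begin{lemma}\label{lemma span}
If the support of the general member of $\sC$ spans a linear space of dimension $k\leq 4$, then $\rho(\sC)\leq 2k+2$. If the general member is a reduced connected curve of degree two, then $\rho(\sC)\leq 4$.
\end{lemma}
\begin{proof}
A hyperplane section of $Y$ has isolated singularities. It is smooth, or has a double point, or is the cone over a smooth cubic surface, so it is always unirational. By Lemma~\ref{lemma vanishing}~\eqref{item sweep}, applied to each component, the form vanishes on every family of cycles contained in a fixed hyperplane.

Fix a general linear space $\Lambda$ of dimension $3-k$, empty if $k=4$. Sending $t$ to the span of $\Lambda$ and $\sC_t$ defines a rational map from $T$ to the $\P^{k+1}$ of hyperplanes through $\Lambda$. The form vanishes on its general fibers. So the general tangent space of $T$ has an isotropic subspace of codimension at most $k+1$, which proves the first claim.

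A reduced connected curve of degree two spans a plane. If the general such plane lies in $Y$, it is constant, because $Y$ contains only finitely many planes, and then $\sigma_\sC=0$. Otherwise Lemma~\ref{lemma vanishing}~\eqref{item cut} shows that $\sC$ has the same rank as the family of residual lines.
\end{proof}

To apply this lemma we need the familiar bound
\begin{equation}\label{eq span}
\dim\spn C\leq \deg C, \qquad\text{with strict inequality if } H^1(\sO_C)\neq 0,
\end{equation}
for a reduced connected curve $C\subset \P^5$. Indeed, let $\Gamma$ be a general hyperplane section of $C$. The restriction $H^0(\sO_C(1))\to H^0(\sO_\Gamma(1))$ has a one-dimensional kernel, which gives the inequality. In case of equality $H^0(\sO_C(k))\to H^0(\sO_\Gamma(k))$ is onto for $k=1$, hence for all $k\geq 1$. Then $H^1(\sO_C)$ injects into $H^1(\sO_C(k))$, which vanishes for $k\gg 0$.

\begin{corollary}\label{corollary split}
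We have $\rho(\sC)\leq 14$ in each of the following cases.
\begin{enumerate}
\item\label{item split} The support of the general member is the union of two curves $C'$ and $C''$ with $\dim\spn{C'}+\dim\spn{C''}\leq 5$.
\item\label{item nonreduced} The general member is a non-reduced cycle of degree six with connected support.
\end{enumerate}
\end{corollary}
\begin{proof}
The first case follows from Lemma~\ref{lemma span} and subadditivity. In the second case the support has degree at most five. If it is irreducible, it has degree at most three and Lemma~\ref{lemma span} applies. Otherwise it is the union of two connected curves without common component, and \eqref{eq span} brings us to the first case.
\end{proof}

\begin{lemma}\label{lemma very free}
Let $\sC$ be a family of integral rational curves with $\rho(\sC)\geq 8$. Then its general member is very free.
\end{lemma}
\begin{proof}
We may assume that $T$ is quasi-finite over the Chow variety, that the family is flat, and that there is a morphism $\nu:T\times\P^1\to Y$ which normalizes each member. Suppose that no member is very free. Let $(t,x)$ be a general point, put $y=\nu(t,x)$, and let $S$ be the component of $\nu^{-1}(y)$ through $(t,x)$. It is smooth at $(t,x)$, and its tangent space maps isomorphically onto a subspace of codimension at most three of the tangent space of $T$.

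The curves parametrized by $S$ pass through $y$. They do not cover $Y$, for otherwise the general one would be very free \cite[II.3.10]{K}. So they sweep out a variety $X$ of dimension at most three. If the pullback of $\sigma_\sC$ to $S$ vanishes, then $\rho(\sC)\leq 6$.

If it does not, then by Lemma~\ref{lemma vanishing} a resolution $\wt X$ is a threefold with a non-zero holomorphic $2$-form $\theta$. The general curve parametrized by $S$ lifts to a free rational curve $g:\P^1\to \wt X$. Contracting $\theta$ with $dg$ gives a section of $g^*\Omega_{\wt X}\tensor\Omega_{\P^1}$, and this bundle has no non-zero section. So the curves are leaves of the rank one foliation $\ker\theta$ and have at most two moduli. Hence $\dim S\leq 2$ and $\rho(\sC)\leq\dim T\leq 5$. Both cases contradict the hypothesis.
\end{proof}

We close this section with the infinitesimal description of the form, which goes back to \cite{dJS}; see also \cite{KM}. For a locally complete intersection curve $C\subset \P^5$ we put
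\[
W_C:=\textstyle\bigwedge^2N_{C/\P^5}\tensor\sO_C(-3).
\]
Note that this bundle does not involve the cubic.

\begin{proposition}\label{proposition nondegenerate}
Let $C\subset Y$ be an integral locally complete intersection curve with $H^0(W_C)=H^1(W_C)=0$. Then $\Hilb(Y)$ is smooth at $C$ of dimension $\chi(N_{C/Y})$. If moreover $C$ is a limit of smooth curves on $Y$, the $2$-form of the universal family is nondegenerate at $C$.
\end{proposition}
\begin{proof}
Write $N=N_{C/Y}$, so that $\det N=\omega_C(3)$. The image $\epsilon\in H^1(N(-3))$ of $\omega$ is the class of the extension $0\to N\to N_{C/\P^5}\to\sO_C(3)\to 0$. The second exterior power gives
\[
0\to \textstyle\bigwedge^2N\tensor\sO_C(-3)\to W_C\to N\to 0.
\]
Thus $H^1(N)=0$, which proves the first claim, and the connecting map $s\mapsto\pm\,\epsilon\wedge s$ is an isomorphism. The term on the left is $N^\vee\tensor\omega_C$. By Serre duality the pairing
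\begin{equation}\label{eq pairing}
H^0(N)\times H^0(N)\to H^1(\omega_C)=\C,\qquad (s,s')\mapsto \epsilon\wedge s\wedge s'
\end{equation}
is nondegenerate. It defines a regular $2$-form on a neighborhood $T$ of $C$ in $\Hilb(Y)$.

It remains to compare this form with that of the universal family $\pi:\sC\to T$, and it suffices to do so on the dense open set of smooth curves. There $\sigma_\sC$ is the image of the pullback of $\omega$ under integration along the fibers
\[
R^1\pi_*\Omega^3_\sC\to R^1\pi_*(\pi^*\Omega^2_T\tensor\omega_\pi)=\Omega^2_T.
\]
At a smooth curve $C$ this amounts to mapping $\omega$ along $\Omega^3_Y\vert_C\to\bigwedge^2N^\vee\tensor\omega_C=N(-3)$ and contracting with two sections of $N$. This is \eqref{eq pairing}, up to a non-zero constant.
\end{proof}

\section{Elliptic sextics and their residual curves}\label{sec sextics}

Let $U\subset\Hilb(Y)$ be the open subscheme of elliptic normal sextics and let $\sE\to U$ be the universal curve.

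\begin{proposition}\label{proposition acyclic}
For every normal sextic $E\subset\P^5$ we have $H^0(W_E)=H^1(W_E)=0$.
\end{proposition}
\begin{proof}
Suppose first that $E$ is smooth. The bundle $N_{E/\P^5}$ has rank $4$ and degree $36$. It is semistable by a theorem of Ein and Lazarsfeld \cite{EL}, valid for any elliptic curve embedded by a complete linear system. Let $M_1,\ldots,M_4$ be the square roots of $\sO_E(1)$. Each $M_i$ embeds $E$ as a plane cubic, and $S^2H^0(M_i)=V$. So $E$ lies on a Veronese surface in which its normal bundle is $M_i^3$. We obtain four pairwise non-isomorphic line subbundles of degree $9$ in a semistable bundle of slope $9$. Hence $N_{E/\P^5}=\bigoplus_i M_i^3$ and
\[
W_E=\bigoplus_{i<j}M_i\tensor M_j^{-1}.
\]
The summands are non-trivial of degree zero and have no cohomology.

For the singular curves we use Riemann--Roch on a surface. Let $\pi:S\to\P^1$ be a smooth rational elliptic surface with a section $s$, with irreducible fibers, and with both a nodal and a cuspidal fiber. One may take $y^2=x^3+g_4(t)x+g_6(t)$, where $g_4$ and $g_6$ are general polynomials of degrees $4$ and $6$ vanishing at $0$. Let $F$ be the class of a fiber and put $H=6s$. Then
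\[
K_S=-F,\qquad H\cdot F=6,\qquad H^2=-36,\qquad \ch_2(T_S)=-12.
\]
As $\chi(\sO_S(H))=-14$, the rank six bundle $\sV=\pi_*\sO_S(H)$ has degree $-20$. The normal bundle $\sN$ of $S$ in $\P(\sV)$ has the class $\pi^*\sV^\vee(H)-\sO_S+\pi^*T_{\P^1}-T_S$ in $K$-theory. Therefore
\[
c_1(\sN)=6H+21F,\qquad c_1(\sN)^2=216,\qquad \ch_2(\sN)=24.
\]
It follows that $\bigwedge^2\sN$ has $c_1=18H+63F$ and $\ch_2=2\cdot 24+216/2=156$. For the rank six bundle $\sW=\bigwedge^2\sN\tensor\sO_S(-3H)$ we obtain $c_1(\sW)=63F$ and
\[
\ch_2(\sW)=156-3H\cdot(18H+63F)+27H^2=-6.
\]
So $\chi(\sW)=6\chi(\sO_S)-\frac12K_S\cdot c_1(\sW)+\ch_2(\sW)=0$.

By the smooth case $\pi_*\sW=0$, and $R^1\pi_*\sW$ has finite length, equal to $-\chi(\sW)$. Hence $R\pi_*\sW=0$, and $\sW$ has no cohomology on any fiber. Finally, every line bundle of degree six on a nodal or cuspidal cubic has the form $\sO(6o)$ for a smooth point $o$. So every singular normal sextic is projectively equivalent to a fiber of $\pi$.
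\end{proof}

\begin{lemma}\label{lemma existence}
The scheme $U$ is non-empty and smooth of pure dimension $18$, and $\sigma:=\sigma_\sE$ is everywhere nondegenerate on it.
\end{lemma}
\begin{proof}
The bundle $N_{E/Y}$ has degree $18$. By Propositions~\ref{proposition nondegenerate} and~\ref{proposition acyclic} we only have to find one elliptic normal sextic on $Y$. Take general points $p,q\in Y$ and two general $3$-planes $P_1,P_2$ through them. Then $Y\cap P_i$ is a smooth cubic surface on which $p$ and $q$ are general, so it contains a smooth twisted cubic $C_i$ through $p$ and $q$. The intersection $P_1\cap P_2$ is the line through $p$ and $q$, and a twisted cubic has no trisecants. So $E_0=C_1\cup C_2$ is a curve of degree six and arithmetic genus one with two nodes, and it spans $\P^5$.

The bundle $N_{C_i/Y}$ is an extension of $\sO_{\P^1}(3)^{\oplus 2}$ by $\sO_{\P^1}(1)$, so $C_i$ is very free. Hence $H^1(T_Y\vert_{C_1}(-p-q))=H^1(T_Y\vert_{C_2})=0$ and therefore $H^1(T_Y\vert_{E_0})=0$. Consequently $E_0$ deforms to a smooth curve on $Y$, see \cite[II.1.7]{K}, and this curve still spans $\P^5$.
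\end{proof}

Let $\sP=\Pic^2(\sE/U)$ and take $(E,L)\in\sP$ with $L^3\not\cong\sO_E(1)$. The line bundles $L$ and $\sO_E(1)\tensor L^{-2}$ are distinct of degree two, so their pencils embed $E$ in $\Sigma=\P^1\times\P^1$. Let $A$ and $A'$ be the fiber classes of the two projections. Then $E\in|2A+2A'|$, and $2A+A'$ restricts to $\sO_E(1)$. Since $\sO_\Sigma(-A')$ has no cohomology, restriction identifies $H^0(\sO_\Sigma(2A+A'))$ with $V$. Thus
\[
E\subset\Sigma\subset\P^5,
\]
where $\Sigma$ is a quartic scroll whose lines are the members of $|A|$. If $\Sigma\not\subset Y$, then
\begin{equation}\label{eq residual}
Y\cdot\Sigma=E+C\qquad\text{with}\qquad C\in|4A+A'|.
\end{equation}
The \emph{residual curve} $C$ has degree six. It consists of a section of the ruling and possibly some lines of the ruling.

\begin{proposition}\label{proposition residuation}
The scheme $U$ is irreducible, and $(E,L)\mapsto C$ defines a birational map $\sP\ratl M_6(Y)$. It identifies the de Jong--Starr form with the pullback of $-\sigma$.
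\end{proposition}
\begin{proof}
We first show that $C$ and the projection $\pi:C\to\P^1$ given by the ruling determine $(E,L)$. Pushing forward $0\to\sO_\Sigma(-2A)\to\sO_\Sigma(2A+A')\to\sO_C(1)\to 0$ gives
\[
0\to\sO_{\P^1}(-2)\to\sO_{\P^1}(2)^{\oplus 2}\to\pi_*\sO_C(1)\to 0.
\]
The kernel of the quotient $V\tensor\sO_{\P^1}\to\sO_{\P^1}(2)^{\oplus 2}$ defining $\Sigma$ is $\sO_{\P^1}(-1)^{\oplus 4}$. So the kernel $\sK$ of $V\tensor\sO_{\P^1}\to\pi_*\sO_C(1)$ is an extension of $\sO_{\P^1}(-2)$ by $\sO_{\P^1}(-1)^{\oplus 4}$. The latter subsheaf is the image of $H^0(\sK(1))\tensor\sO_{\P^1}(-1)$. Thus $(C,\pi)$ determines $\Sigma$ with its ruling, and hence $E$ and $L$. Up to automorphisms of $\P^1$ there is only one possible $\pi$ if $C$ is irreducible, and there are finitely many if $C$ is reduced.

Now let $U_0$ be a component of $U$ and let $(E,L)$ be a general point of the $19$-dimensional variety $\sP\vert_{U_0}$. If $\Sigma$ were contained in $Y$, then $E$ would move in a linear system on $\Sigma$ and $U_0$ would be uniruled. This is impossible, as $\sigma^9$ is a non-zero holomorphic form of top degree on a smooth compactification. So $C$ is defined. By \eqref{eq residual} and Lemma~\ref{lemma vanishing}~\eqref{item cut}, the form of the family of residual curves is the pullback of $-\sigma$, which has rank $18$.

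By Corollary~\ref{corollary split}~\eqref{item nonreduced} the curve $C$ is reduced, so the residual curves have $19$ moduli. If $C$ were reducible, it would be a tree of smooth rational curves and hence a point of the boundary of $\ol M_{0,0}(Y,6)$, which has dimension at most $18$. So $C$ is a smooth rational sextic, and $\sP\vert_{U_0}\ratl M_6(Y)$ is dominant. This holds for every component $U_0$, and a smooth $C$ has at most one preimage in $\sP$. Hence $U$ is irreducible and the map is birational.
\end{proof}

\section{The locus of singular curves}\label{sec singular}

The following statement replaces a description of the boundary of $U$.

\begin{proposition}\label{proposition boundary}
Let $\sC\to T$ be a flat family of connected subschemes of $Y$ with Hilbert polynomial $6n$ over a smooth irreducible base. If $\rho(\sC)\geq 16$, then one of the following holds.
\begin{enumerate}
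\item\label{item integral} The general member is a smooth or nodal normal sextic.
\item\label{item cusp} The general member is a cuspidal normal sextic, and $\sC$ has $16$ moduli.
\item\label{item two} The general member is the union of two smooth rational curves meeting transversally in two points, and $\sC$ has $16$ moduli.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $E$ be the reduction of a general member $\sC_t$. By Lemma~\ref{lemma span} it spans $\P^5$, and by Corollary~\ref{corollary split}~\eqref{item nonreduced} it has degree six. So the ideal of $E$ in $\sC_t$ has finite length, equal to $-\chi(\sO_E)$.

\smallskip
\emph{Step 1. We have $\sC_t=E$ and $h^1(\sO_E)=1$.}
As $E$ is reduced and connected, a general hyperplane section consists of six points spanning a $\P^4$. Such points impose independent conditions on forms of degree $k\geq 2$. So $H^1(\sO_E(k-1))$ injects into $H^1(\sO_E(k))$ for $k\geq 2$, and therefore $H^1(\sO_E(1))=0$. Now
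\[
6\leq h^0(\sO_E(1))=6+\chi(\sO_E)
\]
shows that $\chi(\sO_E)=0$, which proves both claims.

\smallskip
\emph{Step 2. The dualizing sheaf $\omega_E$ is trivial.}
Suppose that a proper subcurve of $E$ has non-zero $H^1(\sO)$. We may take it connected. Adding adjacent components one at a time, we obtain $E=C'\cup C''$ with $C'$ connected, $H^1(\sO_{C'})\neq 0$, and $C''$ the only remaining component. By \eqref{eq span} we have $\dim\spn{C'}+\dim\spn{C''}\leq 5$, contrary to Corollary~\ref{corollary split}~\eqref{item split}.

So $H^1(\sO_{C'})=0$ for every proper subcurve $C'$. A non-zero section of $\omega_E$ supported on $C'$ would be a section of $\omega_{C'}$, so it does not exist. Hence the generator of $H^0(\omega_E)$ gives an injection $\sO_E\to\omega_E$. Both sheaves have Hilbert polynomial $6n$, so it is an isomorphism.

\smallskip
\emph{Step 3. The curve $E$ has at most two components.}
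Let $C'$ be a proper subcurve and let $C''$ be the union of the other components. Then $\omega_{C'}=\mathcal{H}om(\sO_{C'},\sO_E)$ is the ideal of $C''$ in $E$, which is isomorphic to the ideal of $C'\cap C''$ in $C'$. Taking Euler characteristics and using symmetry, we find
\[
\operatorname{length}(C'\cap C'')=2h^0(\sO_{C'})=2h^0(\sO_{C''}).
\]
Thus the complement of a connected proper subcurve is connected, and the two meet in a scheme of length two.

Suppose that $E$ has at least three components. We claim that it has a connected subcurve of degree two. This is clear if one component is a conic. Otherwise the complement of a component of maximal degree is a connected union of at least two lines, and two of them meet. The complement of a connected subcurve of degree two is connected of degree four, so it lies in a hyperplane. Lemma~\ref{lemma span} now gives $\rho(\sC)\leq 4+10$, a contradiction.

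\smallskip
\emph{Step 4. Two components.}
Let $E=C_1\cup C_2$ with $\deg C_i=d_i$. By Steps 2 and 3 the $C_i$ are smooth rational curves and $\xi=C_1\cap C_2$ has length two. By subadditivity one of the two families, say that of $C_1$, has rank at least $8$. By Lemma~\ref{lemma very free} the curve $C_1$ is very free. So $N_{C_1/Y}$ is ample of rank three and degree $3d_1-2$. The deformations of $C_1$ containing $\xi$ therefore have dimension at most
\[
h^0(N_{C_1/Y}(-\xi))=3d_1-5.
\]
The curve $C_2$ has at most $3d_2+1$ moduli. The subscheme $\xi\subset C_2$ has two, and only one if it is non-reduced. So $\sC$ has at most $16$ moduli, and at most $15$ if $\xi$ is non-reduced. As $\rho(\sC)\geq 16$, we are in case \eqref{item two}.

\smallskip
\emph{Step 5. One component.}
Now $E$ is a normal sextic, and it remains to count moduli if it has a cusp. Its normalization $\nu:\P^1\to Y$ is very free by Lemma~\ref{lemma very free}. We may assume that $d\nu$ vanishes at $0$. The maps with this property and with fixed $\nu(0)$ form a scheme with tangent space $H^0(\nu^*T_Y\tensor\sO_{\P^1}(-2))$, which has dimension $14$. We add $4$ for the point $\nu(0)$ and subtract $2$ for the automorphisms of $(\P^1,0)$. This leaves at most $16$ moduli, and we are in case~\eqref{item cusp}.
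\end{proof}

\section{The compactification and symplecticity}\label{sec compactification}

We begin with a general criterion. Its proof combines the classical argument of Siegel, which bounds spaces of sections by orders of vanishing, with the minimal model program in numerical dimension zero.

\begin{lemma}\label{lemma criterion}
Let $B$ be a smooth projective variety of dimension $2n$ with a holomorphic $2$-form $\sigma$ such that $\sigma^n\neq 0$, and let $K$ be the divisor of $\sigma^n$. Let $p:B\to\P^N$ be a morphism which is generically finite onto its image, and let $\alpha$ be the Fubini--Study form. Suppose that
\[
\int_D(\sigma\wedge\ol\sigma)^{n-1}\wedge p^*\alpha=0
\]
for every component $D$ of $K$. Then $B\setminus K$ is an open subset of a projective symplectic variety with $\Q$-factorial terminal singularities.
\end{lemma}
\begin{proof}
The closed form $\gamma=(\sigma\wedge\ol\sigma)^{n-1}\wedge p^*\alpha$ is non-negative on every complex hyperplane of every tangent space. Fix a point $x$ at which $\sigma$ is nondegenerate and $p$ is an immersion. Near $x$ the form $\sigma^{n-1}$ vanishes on no hyperplane, so $\gamma$ is strictly positive on all of them. By Lelong's lower bound for the volume of an analytic set in a ball, there is a constant $c>0$ with
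\[
\int_G\gamma\geq c\cdot\mult_xG
\]
for every effective divisor $G$ on $B$.

Let $A$ be any divisor. By hypothesis, $\int_G\gamma=\int_A\gamma$ for all $m$ and all $G\in|mK+A|$. So the order of vanishing at $x$ of a non-zero section of $\sO_B(mK+A)$ is bounded independently of $m$. Hence $h^0(mK+A)$ is bounded. This means that the numerical dimension $\kappa_\sigma(K_B)$ of Nakayama \cite{N} is zero.

By a theorem of Druel \cite{D}, see also \cite{G}, the minimal model program with scaling terminates for a smooth projective variety with $\kappa_\sigma(K_B)=0$. It ends with a $\Q$-factorial terminal projective variety $Z$ with $K_Z\equiv 0$. The pushforward of $K$ to $Z$ is effective and numerically trivial, hence zero. So $\sigma$ is nondegenerate on the smooth locus of $Z$, and it is holomorphic on every resolution because it is holomorphic on $B$. Finally, each step of the program contracts only curves in the support of the transform of $K$. So $B\ratl Z$ is an open immersion on $B\setminus K$.
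\end{proof}

Let $\ol U$ be the closure of $U$ in $\Hilb(Y)$. By a \emph{model} we mean a smooth projective variety $B$ with a birational morphism $p:B\to\ol U$ which is an isomorphism over $U$ and such that $\partial B:=B\setminus U$ is a divisor. The form $\sigma$ is holomorphic on $B$.

The pullback of the universal family to $B$ is flat with connected fibers. If $D\subset B$ is a prime divisor, then $\sigma\vert_D$ is the form of the induced family over the smooth locus of $D$. In particular it is generically a pullback from $p(D)$. The number of moduli of this family is $\dim p(D)$ whenever its general member is reduced.

\begin{theorem}\label{theorem symplectic}
Let $Y$ be a smooth cubic fourfold. The Hilbert scheme of elliptic normal sextics on $Y$ is smooth and irreducible of dimension $18$. It is a dense open subset of a projective symplectic variety $Z_6(Y)$ with $\Q$-factorial terminal singularities.
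\end{theorem}
\begin{proof}
The first assertion is contained in Lemma~\ref{lemma existence} and Proposition~\ref{proposition residuation}. For the second we choose a model $B$ and a projective embedding of $\ol U$, and we verify the hypothesis of Lemma~\ref{lemma criterion}.

Let $D\subset B$ be a prime divisor with $\int_D(\sigma\wedge\ol\sigma)^8\wedge p^*\alpha\neq 0$. Then $\sigma\vert_D$ has rank $16$. The integrand is generically a pullback from $p(D)$, so $\dim p(D)=17$. By Proposition~\ref{proposition boundary} the general point of $p(D)$ is a normal sextic. By Propositions~\ref{proposition nondegenerate} and~\ref{proposition acyclic} the variety $\ol U$ is smooth and $\sigma$ is nondegenerate at this point. As $p(D)$ is a divisor, $p$ is an isomorphism at the generic point of $D$. Hence $\sigma^9$ does not vanish along $D$, which is what we had to show. Since $\sigma^9$ has no zeros on $U$, the symplectic variety given by Lemma~\ref{lemma criterion} contains $U$.
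\end{proof}

\section{The Iitaka fibration}\label{sec iitaka}

Let $J=\Pic^0(\sE/U)\to U$ be the Jacobian fibration. For an elliptic curve with a non-zero invariant differential $\eta$ we denote the discriminant by $\Delta(\eta)$. As $\Delta(c\eta)=c^{-12}\Delta(\eta)$, the expression $\Delta(\eta)\,\eta^{\tensor 12}$ does not depend on $\eta$. It trivializes the twelfth power of the Hodge bundle on $U$.

\begin{lemma}\label{lemma big}
For every model $B$ the divisor $\partial B$ is big.
\end{lemma}
\begin{proof}
Let $\pi:\sE\to U$ be the projection, let $h$ be the hyperplane class on $\sE$, and put $\lambda_k=\det\pi_*\sO_\sE(k)$ for $k\geq 1$. The relative canonical bundle of $\pi$ is the pullback of the Hodge bundle, hence torsion. By Grothendieck--Riemann--Roch,
\[
c_1(\lambda_k)=\tfrac12k^2\,\pi_*(h^2)=k^2c_1(\lambda_1)\qquad\text{in }\Pic(U)\tensor\Q.
\]
The curves are linearly normal, so $\pi_*\sO_\sE(1)=V\tensor\sO_U$ and $\lambda_1$ is trivial. Thus all $\lambda_k$ are torsion. For $k\gg 0$ the bundle $\lambda_k$ is the restriction of an ample line bundle on $\ol U$. The pullback of the latter to $B$ is big, and it is $\Q$-linearly equivalent to a divisor supported on $\partial B$. So $\partial B$ is big.
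\end{proof}

\begin{lemma}\label{lemma dichotomy}
Let $B$ be a model and let $D$ be a component of $\partial B$. Then $\sigma^9$ vanishes along $D$, or the $j$-invariant has a pole along $D$.
\end{lemma}
\begin{proof}
Suppose that $\sigma^9$ does not vanish along $D$. Then $\sigma\vert_D$ has rank $16$ and Proposition~\ref{proposition boundary} applies. The general curve over $D$ is not smooth, because $p(D)$ does not meet $U$.

Suppose that it is cuspidal. Then $p(D)$ has codimension two in $\ol U$. By Propositions~\ref{proposition nondegenerate} and~\ref{proposition acyclic}, the variety $\ol U$ is smooth at the generic point of $p(D)$. So the Jacobian determinant of $p$ vanishes along $D$, and with it $\sigma^9$, contrary to our assumption.

Hence the general curve over $D$ is an irreducible nodal curve or a cycle of two smooth rational curves. In both cases $j$ has a pole.
\end{proof}

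\begin{theorem}\label{theorem main}
Let $Y$ be a smooth cubic fourfold. There is a dominant rational map
\[
a: M_6(Y) \ratl Z_6(Y)
\]
whose fiber over a general elliptic sextic $E$ is birational to $\Pic^2(E)$. It is the Iitaka fibration of $M_6(Y)$. In particular, $M_6(Y)$ has Kodaira dimension $18$.
\end{theorem}
\begin{proof}
By Proposition~\ref{proposition residuation} we may define $a$ as the projection $\sP\to U$. Its fibers are connected curves of genus one, so all pluricanonical maps factor through it. It therefore suffices to prove $\kappa(\sP)\geq 18$. The morphism $\sP\to J$ given by $L\mapsto L^3\tensor\sO_E(-1)$ is finite and surjective, so it is enough to show $\kappa(J)\geq 18$.

Fix a model $B$. Choose a smooth projective compactification $\ol J$ of $J$ on which the projection extends to a morphism $f:\ol J\to B$. As $J$ is proper over $U$, we have $\ol J\setminus J=f^{-1}(\partial B)$. The pluricanonical form
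\[
\Theta=\Delta(\eta)\,(\eta\wedge f^*\sigma^9)^{\tensor 12}
\]
is independent of the choice of the relative differential $\eta$, and it is regular on $J$. We claim that it vanishes along every component $G$ of $f^{-1}(\partial B)$.

The restriction of the valuation $\ord_G$ to $\C(U)$ is non-trivial. Its residue field has transcendence degree $17$, because that of $\ord_G$ has transcendence degree $18$ and $f$ has relative dimension one. Its center lies in $\partial B$. So it is a positive multiple of $\ord_D$ for a boundary component $D$ of a possibly different model $B'$.

Let $R$ be the local ring of $B'$ at the generic point of $D$, and let $J_R$ be the minimal regular model over $R$ of the generic fiber of $f$. Take for $\eta$ the differential of a minimal Weierstrass equation. It generates the relative dualizing sheaf of $J_R$, see \cite[\S 9.4]{Liu}. We have $\Delta(\eta)\in R$, and $\Delta(\eta)$ is a unit only if $j\in R$. Write $\sigma^9=u\,\Omega$, where $u\in R$ and $\Omega$ is a local generator of the canonical bundle of $B'$. Then
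\[
\Theta=\Delta(\eta)\,u^{12}\,(\eta\wedge\Omega)^{\tensor 12}.
\]
The form $\eta\wedge\Omega$ is a regular canonical form on the regular scheme $J_R$, on which $\ord_G$ has a center by properness. So it has no pole along $G$. By Lemma~\ref{lemma dichotomy} the element $\Delta(\eta)\,u^{12}$ lies in the maximal ideal of $R$. This proves the claim.

Thus the divisor of $\Theta$ is an effective member of $|12K_{\ol J}|$, and a multiple of it contains $f^*\partial B$. By Lemma~\ref{lemma big} we conclude that $\kappa(\ol J)\geq\kappa(B,\partial B)=18$.
\end{proof}

\begin{remark}
Exchanging the roles of the two pencils on $E$, that is, sending $L$ to $\sO_E(1)\tensor L^{-2}$, defines a rational self-map of $M_6(Y)$ of degree four over $Z_6(Y)$. By \eqref{eq residual} all rational sextics in a general fiber of $a$ have the same class in the Chow group of $Y$, although the fiber is not a rational curve.
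\end{remark}

\begin{corollary}\label{corollary uniruled}
Let $Y$ be a smooth cubic fourfold. Then $M_6(Y)$ is neither uniruled nor of general type. Through a very general point of $M_6(Y)$ there is exactly one curve of geometric genus at most one. It has genus one and is a leaf of the kernel of the de Jong--Starr form.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem~\ref{theorem main}. Let $M$ be a smooth projective variety birational to $M_6(Y)$ on which $a$ is a morphism, and let $A$ be an ample divisor on $Z_6(Y)$. As $a$ is the Iitaka fibration, $mK_M-a^*A$ is effective for some $m>0$. A curve $\Gamma$ of geometric genus $g\leq 1$ through a very general point of $M$ is a general member of a covering family, so $K_M\cdot\Gamma\leq 2g-2\leq 0$. Hence $a^*A\cdot\Gamma=0$, and $\Gamma$ is the fiber of $a$ through that point. By Lemma~\ref{lemma existence} and Proposition~\ref{proposition residuation}, the kernel of the de Jong--Starr form at a general point is the tangent line to this fiber.
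\end{proof}

\end{document}
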